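\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathbb{V}}
\newcommand{\er}{\epsilon_r}
\newcommand{\ed}{\epsilon_d}
\newcommand{\bP}{\bar\Phi}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vX}{\vec X}
\newcommand{\vY}{\vec Y}
\newcommand{\vZ}{\vec Z}
\newcommand{\Pfa}{P_{\rm fa}}
\newcommand{\Pav}{P_{\rm av}}
\newcommand{\Pmx}{P_{\rm max}}
\allowdisplaybreaks

\begin{document}
\title{Reliable Deniable Communication\\ to Within a Constant Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wants to send a message reliably to Bob while Willie, who listens over a second channel, cannot tell whether she is transmitting. For binary symmetric channels and no shared key, Che, Bakshi and Jaggi showed that the longest such message has order $\sqrt n$ bits in $n$ channel uses. We determine its length up to an additive $O(1)$, for all crossover probabilities in $(0,1/2)$ and all reliability and deniability levels with $\er+\ed\ne1$. When $\er+\ed<1$ the second term has order $n^{1/4}\sqrt{\log n}$, and the expansion extends to binary-input discrete memoryless channels. Under the maximal error criterion, where the second-order term was recently settled, we show that the remainder is $\frac14\log n+O(1)$. For arbitrary finite alphabets we find the first-order capacity with stochastic encoders as a function of $\er$, $\ed$ and the key length, apart from one borderline case at zero key. Deniability is measured by variational distance throughout.
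\end{abstract}

\section{Introduction}

Suppose that Alice has something to tell Bob, and that the mere fact of her speaking would put her at risk. The warden Willie knows her code and listens to everything she sends. Her only protection is the noise on his channel. She may tolerate a probability $\er$ that Bob is mistaken, and an advantage $\ed$ for Willie in guessing whether she spoke. How many messages can she choose from?

\subsection{The Square Root Law}

Bash, Goeckel and Towsley \cite{BGT} showed that on Gaussian channels, with a secret key, the message length has order $\sqrt n$. Che, Bakshi and Jaggi \cite{CBJ} showed that on binary symmetric channels (BSCs) the key is unnecessary when Willie's channel is the noisier one. Their upper and lower bounds have different constants. We determine the constant, and every further term that grows with $n$, under their reliability criterion. We then ask what can be done with little or no key over a general pair of channels.

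\subsection{Related Works}

\begin{itemize}
\item {\bf First-order limits \cite{Bloch,WWZ,ZBJ}:} Bloch, and Wang, Wornell and Zheng, found the constant for discrete memoryless channels (DMCs) with vanishing error and relative entropy as the metric. Bloch also showed that no key is needed if Bob's divergence exceeds Willie's. For BSCs with vanishing error, the constant for variational distance appears in the work of Zhang, Bakshi and Jaggi.

\item {\bf Maximal error \cite{TB,ZZL}:} For binary-input DMCs and variational distance, Tahmasbi and Bloch found the first-order term and bounded the second. Zhang, Zhou and Li closed the gap, with a remainder $O(\log n)$. Theirs is the sharpest earlier result we know of. Theorem~\ref{thm:max} identifies the remainder up to $O(1)$.

\item {\bf Average error \cite{TB,BLB}:} This is the kind of error used in \cite{CBJ}. Tahmasbi and Bloch observed that the strong converse fails, since all-zero words can be added to the code, and left the problem open. Bouette, Luzzi and Bloch used the same device to obtain non-matching first-order bounds for Gaussian channels and relative entropy. Theorem~\ref{thm:avg} solves the problem up to $O(1)$ for binary-input DMCs and variational distance.

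\item {\bf Limited keys \cite{BSW1,BSW2}:} Bounhar, Sarkiss and Wigger studied throughput against key length, with vanishing error and relative entropy. Their single-user binary-input tradeoff is attained by a deterministic encoder, and it vanishes at zero key if Willie's divergence exceeds Bob's. Theorem~\ref{thm:gen} treats variational distance, fixed $\er$ and $\ed$, and unrestricted private randomness. Here the keyless capacity can be positive for such channels (Remark~\ref{rem:prefix}).
\end{itemize}

The table compares the results for variational distance.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & channel & error & key & accuracy in message length\\ \hline
\cite{CBJ} & BSC & average & none & constant factor\\
\cite{TB} & binary input & maximal & as needed & $O(n^{1/4})$\\
\cite{ZZL} & binary input & maximal & as needed & $O(\log n)$\\ \hline
Theorem~\ref{thm:avg} & binary input & average & as needed & $O(1)$\\
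Theorem~\ref{thm:bsc} & BSC & average & none & $O(1)$\\
Theorem~\ref{thm:max} & binary input & maximal & as needed & $O(1)$\\
Theorem~\ref{thm:gen} & DMC & average & prescribed & $o(\sqrt n)$\\ \hline
\end{tabular}
\end{center}

\section{Model}

\subsection{Notational Conventions}
Logarithms are natural, and arrows mark vectors of length $n$. We write $\TV$ for variational distance and $D$ for relative entropy. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bP=1-\Phi$. We put
\[ g(t)=\Phi(t/2)-\Phi(-t/2),\qquad\text{so that}\quad g'(t)=\varphi(t/2). \]
Implied constants may depend on the channels and on the fixed parameters $\er,\ed\in(0,1)$ and $k\ge0$. The block-length $n$ is always large.

\subsection{Communication Model}
All alphabets are finite, and the input alphabet contains a silent symbol $0$. An input $x$ produces an output with law $P_x$ at Bob and $Q_x$ at Willie. Both channels are memoryless, and $P_{\vx},Q_{\vx}$ are the output laws of a word $\vx$. Only these marginals matter, so we take Bob's output $\vY$ and Willie's output $\vZ$ to be independent given the input $\vX$. We make the usual assumptions of the square root regime: $P_0$ and $Q_0$ have full support, and $Q_0$ is not a mixture of the $Q_x$ with $x\ne0$.

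If Alice is silent she sends $\vec0$. If she is active, she has a uniform message $M\in\{1,\dots,N\}$ and an independent uniform key $J\in\{1,\dots,K\}$, where $K=\lceil e^{k\sqrt n}\rceil$. She draws $\vX$ from a law that depends on $(M,J)$. The code is public, and the key is known to Bob but not to Willie. The model of \cite{CBJ} has $k=0$, that is, no key.

\subsection{Reliability (Alice $\to$ Bob)}
Bob computes $\hat M\in\{0,1,\dots,N\}$ from $(\vY,J)$, where $0$ stands for silence. Let $B_{m,j}$ be the set of outputs decoded as $m$ under key $j$. Let $\Pfa$ be the probability that $\hat M\ne0$ when Alice is silent. When she is active, let $\Pav=\Pr(\hat M\ne M)$ and $\Pmx=\max_{m,j}\Pr(\hat M\neq m\mid M=m,J=j)$. We consider three criteria:
\begin{itemize}
\item[(S)] $\Pfa+\Pav\le\er$, as in \cite{CBJ};
\item[(A)] $\Pav\le\er$;
\item[(M)] the encoder is deterministic and $\Pmx\le\er$, as in \cite{TB,ZZL}.
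\end{itemize}

\subsection{Deniability (Alice $\to$ Willie)}
Let $\hat Q$ be the law of $\vZ$ when Alice is active. We require $\TV(\hat Q,Q_0^n)\le\ed$. Equivalently, every test of Willie's has false alarm and missed detection probabilities whose sum is at least $1-\ed$.

\subsection{Capacity}
Let $N_S^*$, $N_A^*$ and $N_M^*$ be the largest $N$ for which a deniable code meets the respective criterion, or $1$ if there is no such code. When $\er+\ed<1$ we write
\begin{equation}\label{eq:omega}
\omega=g^{-1}\Big(\frac{\ed}{1-\er}\Big)=2\,\Phi^{-1}\Big(\frac12+\frac{\ed}{2(1-\er)}\Big).
\end{equation}

\section{Main Results}

For the input alphabet $\{0,1\}$, let $D_b$, $V$ and $\kappa$ be the mean, variance and third central moment of $\log(P_1/P_0)$ under $P_1$. We assume $V>0$, as in \cite{ZZL}. Let $D_w=D(Q_1\|Q_0)$ and $\chi=\chi^2(Q_1\|Q_0)$. For $t>0$ define $\ell,\sigma,a$ and $\xi>0$ by
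\begin{equation}\label{eq:params}
\ell=t\sqrt{n/\chi},\qquad \sigma=\sqrt{\ell V},\qquad a=\frac{\varphi(t/2)}{g(t)}\sqrt{\chi/n},\qquad \varphi(\xi)=\frac{a\sigma}{D_b},
\end{equation}
and put
\begin{equation}\label{eq:Lambda}
\Lambda(t)=\ell D_b-\sigma\Big(\xi+\frac{\bP(\xi)}{\varphi(\xi)}\Big)+\frac{\kappa}{12V}\log n .
\end{equation}

\begin{theorem}[Average error]\label{thm:avg}
Let the input be binary, let $\er+\ed<1$, and let $k>\omega(D_w-D_b)/\sqrt\chi$. (If $D_b>D_w$, this allows $k=0$.) Then
\[ \log N_S^*=\Lambda(\omega)+O(1),\qquad \log N_A^*=\Lambda(\omega)+\tfrac12\log n+O(1). \]
The upper bounds hold for keys of any length.
\end{theorem}

Since $\xi^2=\frac12\log n+O(1)$, the expansion begins
\[ \Lambda(\omega)=\frac{\omega D_b}{\sqrt\chi}\sqrt n-\Big(\frac{\omega V}{2\sqrt\chi}\Big)^{1/2}n^{1/4}\sqrt{\log n}+O\Big(\frac{n^{1/4}}{\sqrt{\log n}}\Big). \]

\begin{theorem}[The Fixed Channel Model of \cite{CBJ}]\label{thm:bsc}
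Let Bob and Willie have BSCs with crossover probabilities $p_b,p_w\in(0,1/2)$, and let $k=0$. Here
\[ D_b=(1-2p_b)\log\frac{1-p_b}{p_b},\quad V=4p_b(1-p_b)\log^2\frac{1-p_b}{p_b},\quad \frac{\kappa}{12V}=-\frac{D_b}6,\quad \chi=\frac{(1-2p_w)^2}{p_w(1-p_w)}. \]
\begin{enumerate}
\item If $\er+\ed<1$ and $p_b<p_w$, then $\log N_S^*=\Lambda(\omega)+O(1)$. In particular,
\[ \lim_{n\to\infty}\frac{\log N_S^*}{\sqrt n}=2\,\Phi^{-1}\Big(\frac12+\frac{\ed}{2(1-\er)}\Big)\sqrt{p_w(1-p_w)}\;\frac{1-2p_b}{1-2p_w}\log\frac{1-p_b}{p_b}. \]
\item If $\er+\ed<1$ and $p_b\ge p_w$, no deniable code satisfies (S).
\item If $\er+\ed>1$ and $C_b$ is the Shannon capacity of Bob's channel, then
\[ \log N_S^*=nC_b-\tfrac12\sqrt{nV}\,\Phi^{-1}\Big(\frac{1-\er}{\ed}\Big)+\tfrac12\log n+O(1). \]
\end{enumerate}
\end{theorem}

\begin{theorem}[Maximal error]\label{thm:max}
Let the input be binary, let $t_0=g^{-1}(\ed)$, and let $k>t_0(D_w-D_b)/\sqrt\chi$. Then
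\[ \log N_M^*=\frac{t_0D_b}{\sqrt\chi}\sqrt n-\Big(\frac{t_0V}{\sqrt\chi}\Big)^{1/2}\bP^{-1}(\er)\,n^{1/4}+\tfrac14\log n+O(1). \]
The upper bound holds for keys of any length.
\end{theorem}

Now let the input alphabet be arbitrary. For an input distribution $\lambda$, let $P_\lambda,Q_\lambda$ be the output laws, and put
\[ |\lambda|=1-\lambda(0),\qquad d_b(\lambda)=D(P_\lambda\|P_0),\qquad d_w(\lambda)=D(Q_\lambda\|Q_0),\qquad h_\lambda=Q_\lambda/Q_0-1. \]
With $\|\cdot\|$ the norm of $L^2(Q_0)$, define
\begin{equation}\label{eq:c}
c(\omega,k)=\sup\Big\{\sum_\nu\pi_\nu d_b(\lambda_\nu):\ \Big\|\sum_\nu\pi_\nu h_{\lambda_\nu}\Big\|\le\omega,\ \ \sum_\nu\pi_\nu\big(d_w(\lambda_\nu)-d_b(\lambda_\nu)\big)\le k\Big\}.
\end{equation}
The supremum is over finite families of input distributions $\lambda_\nu$ and weights $\pi_\nu\ge0$. The weights need not sum to one.

\begin{theorem}[General channels and keys]\label{thm:gen}
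Let $\er+\ed<1$. If $k>0$, or if $d_b(\lambda)>d_w(\lambda)$ for some $\lambda$, then
\[ \lim_{n\to\infty}\frac{\log N_S^*}{\sqrt n}=\lim_{n\to\infty}\frac{\log N_A^*}{\sqrt n}=c(\omega,k). \]
If $k=0$ and $d_b(\lambda)<d_w(\lambda)$ whenever $|\lambda|>0$, both limits are $0$.
\end{theorem}

\begin{remark}\label{rem:prefix}
For binary inputs and small $|\lambda|$, the values $d_b(\lambda)$ and $d_w(\lambda)$ are $\frac12|\lambda|^2$ times the respective $\chi^2$-divergences, up to $O(|\lambda|^3)$. So the keyless capacity is positive as soon as $\chi^2(P_1\|P_0)>\chi$. For example, let $P_0$ and $P_1$ be Bernoulli with means $0.01$ and $0.11$, and let Willie have a BSC$(0.3)$. Then $D_b\approx0.17<D_w\approx0.34$, but $\chi^2(P_1\|P_0)\approx1.01>\chi\approx0.76$.
\end{remark}

\begin{remark}
The following cases remain open. We do not treat (S) and (A) on the line $\er+\ed=1$. For larger alphabets, or keys too short for Theorem~\ref{thm:avg}, we obtain only the first-order term. Theorem~\ref{thm:gen} omits the borderline where $k=0$ and $d_b\le d_w$ everywhere, with equality at some $|\lambda|>0$. Formula \eqref{eq:c} can fail there, as Theorem~\ref{thm:bsc} shows for $p_b=p_w$. We do not consider the slow fading model of \cite{CBJ}.
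\end{remark}

\subsection{High Level Intuition}

Random words of weight $t\sqrt{n/\chi}$ look to Willie like a Gaussian shift of size $t$, which gives him advantage $g(t)$. Under average error, Alice can spend her error allowance on staying silent. This multiplies the advantage by about $1-\er$ and explains \eqref{eq:omega}. A small part $\bP(\xi)$ of the allowance should go to decoding errors, and \eqref{eq:params} gives the best split. Yang, Caire, Durisi and Polyanskiy \cite{YCDP} found a similar $\sqrt{\log n}$ effect under long-term power constraints. Our converse uses a tangent line, as theirs does.

A change of $n^{-1/2}$ in $\er$ or $\ed$ moves $\Lambda(\omega)$ by $O(1)$, so we need probabilities to that accuracy. At Bob's end we use hypothesis testing and union bounds in the manner of \cite{PPV}. At Willie's end, \cite{ZZL} reached this accuracy for pulse-position modulation through characteristic functions. We use constant-weight words, for which a short orthogonal expansion suffices. Related expansions appear in \cite{HNW}.

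In Theorem~\ref{thm:gen}, the $\lambda_\nu$ form a prefix channel in the sense of Csisz\'ar and K\"orner \cite{CK}. The converse shows that a word which Bob can decode either shifts a linear statistic of Willie's or lets him recognize the codebook. We prove this by the change of measure method of Tyagi and Watanabe \cite{TW}. The new point is Lemma~\ref{lem:tensor}, whose penalty coefficient is finite and whose error term is zero, so that it works at the scale $\sqrt n$.

\subsection{Notations and Estimates for Binary Inputs}

In the proofs of Theorems~\ref{thm:avg} and~\ref{thm:max}, $t$ ranges over a fixed compact subinterval of $(0,\infty)$, and all estimates are uniform in $t$. We have $\sigma=\Theta(n^{1/4})$, $a=\Theta(n^{-1/2})$ and $\varphi(\xi)=\Theta(n^{-1/4})$. Differentiating \eqref{eq:Lambda} gives $\Lambda'(t)=O(\sqrt n)$. We abbreviate $\Lambda=\Lambda(t)$.

Let $W$ be the Hamming weight of $\vX$, and put
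\[ \imath(\vx;\vy)=\log\frac{P_{\vx}(\vy)}{P_0^n(\vy)}=\sum_{i:x_i=1}\log\frac{P_1(y_i)}{P_0(y_i)}. \]
If $\vx$ has weight $v$ and is sent, then $\imath(\vx;\vY)$ is distributed as a sum $S_v$ of $v$ bounded i.i.d.\ terms with moments $D_b,V,\kappa$.

Put $\ell_0=\ell-\bP(\xi)/a$, and parametrize weights as $v=\ell_0-u\sigma/D_b$. By \eqref{eq:params}, \eqref{eq:Lambda} and the bound $\bP(\xi)\le\varphi(\xi)/\xi$,
\begin{equation}\label{eq:l0}
a(\ell-v)=\bP(\xi)+u\varphi(\xi),\qquad 0\le\ell-\ell_0\le\frac{\sigma}{D_b\xi},\qquad \Lambda=\ell_0D_b-\sigma\xi+\frac{\kappa\xi^2}{6V}+O(1).
\end{equation}

\begin{claim}\label{cl:tail}
For integers $v$ with $|u|\le2$, and $0\le r\le\log n$,
\[ \Pr(S_v\le\Lambda+r)=\bP\Big(\xi-u-\frac r\sigma+O\Big(\frac{1+\xi|u|}{\sigma}\Big)\Big). \]
\end{claim}
\begin{proof}
Let $y=(vD_b-\Lambda-r)/\sqrt{vV}$. By \eqref{eq:l0}, $\sigma/\sqrt{vV}=1+O((|u|+1/\xi)/\sigma)$, and therefore
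\[ y=\xi-u-\frac r\sigma-\frac{\kappa\xi^2}{6V\sigma}+O\Big(\frac{1+\xi|u|}\sigma\Big),\qquad y^2=\xi^2+O(1+\xi|u|). \]
Substitute these in Claim~\ref{cl:cramer} of the Appendix. The two terms containing $\kappa$ cancel.
\end{proof}

\subsection{Converse for Binary Inputs (Theorems~\ref{thm:avg} and~\ref{thm:max})}

\subsubsection{Lower bound on the deniability parameter}
Define
\[ F(v)=\Phi\big(\min(v,\ell)\sqrt{\chi/n}-t/2\big)-\Phi(-t/2). \]
This function is nonnegative, is $O(n^{-1/2})$-Lipschitz, and equals $g(t)$ for $v\ge\ell$. By Taylor's theorem,
\begin{equation}\label{eq:F}
1-F(v)/g(t)=a(\ell-v)+O\big((\ell-v)^2/n\big)\qquad(v\le\ell).
\end{equation}

\begin{lemma}\label{lem:willie}
Every code satisfies $\TV(\hat Q,Q_0^n)\ge\E F(W)-O(n^{-1/2})$.
\end{lemma}
\begin{proof}
Let $h=Q_1/Q_0-1$ and $T=\sum_ih(Z_i)/\sqrt{n\chi}$. Given a word of weight $v\le\ell$, the statistic $T$ has mean $v\sqrt{\chi/n}$ and variance $1+O(n^{-1/2})$. By the Berry--Esseen theorem,
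\[ \Pr(T>t/2\mid W=v)=\Phi(-t/2)+F(v)+O(n^{-1/2}). \]
The left side is nondecreasing in $v$, because $Q_1(h>y)-Q_0(h>y)=\E_{Q_0}[h;h>y]\ge0$ for all $y$. So the right side is also a lower bound when $v>\ell$. Average over $W$ and subtract the value at $v=0$.
\end{proof}

\subsubsection{Upper bound on the throughput, average error}
Let $s(v)$ be the maximum of $P_{\vx}(B)-e^\Lambda P_0^n(B)$ over sets $B$, where $\vx$ has weight $v$. An optimal set is $\{\imath>\Lambda\}$, which depends only on the coordinates in the support of $\vx$. Hence $s$ is nondecreasing and $s(v)\le\Pr(S_v>\Lambda)$.

\begin{lemma}\label{lem:tangent}
Uniformly over all weights $v$, we have $s(v)\le F(v)/g(t)+O(n^{-1/2})$.
\end{lemma}
\begin{proof}
This is trivial for $v\ge\ell$. Otherwise $u\ge-1/\xi$ by \eqref{eq:l0}, and we distinguish three cases.

\emph{Case $u\le2$.} By \eqref{eq:l0} and \eqref{eq:F},
\[ 1-F(v)/g(t)=\bP(\xi)+u\varphi(\xi)+O(n^{-1/2}). \]
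By Claim~\ref{cl:tail}, $1-s(v)\ge\bP(\xi-y)$, where $y=u-C(1+\xi|u|)/\sigma$ for a constant $C$. For $y\le\xi$ we have
\[ \bP(\xi-y)\ge\bP(\xi)+\varphi(\xi)\big(y+\xi(y^+)^2/4\big). \]
For $y<0$ this holds because $\varphi$ decreases beyond $\xi$. For $y\ge0$, integrate the inequality $\varphi(\xi-x)\ge\varphi(\xi)(1+\xi x/2)$ over $0\le x\le y$. If $|u|\le1/\xi$, then $y\ge u-2C/\sigma$, and $\varphi(\xi)/\sigma=O(n^{-1/2})$. If $u>1/\xi$, then $y\ge u-2C\xi u/\sigma\ge u/2$. Hence $\xi y^2/4\ge u/16$ and $y+\xi y^2/4\ge u$. In both situations the lemma follows.

\emph{Case $2<u\le\log n$.} The Lipschitz bound and \eqref{eq:l0} give $1-F(v)/g(t)=O(\xi^2\varphi(\xi))$. Compare $v$ with a weight whose parameter lies in $[3/2,2]$. Monotonicity of $s$ and Claim~\ref{cl:tail} give
\[ 1-s(v)\ge\bP(\xi-1)\ge e^{\xi-1/2}\varphi(\xi)/(2\xi), \]
which is larger.

\emph{Case $u>\log n$.} Now $\Lambda-vD_b\ge\frac12\sigma\log n$ and $v\le\ell$. Hoeffding's inequality gives $s(v)\le e^{-\Omega(\log^2n)}$.
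\end{proof}

For every code, the definition of $s$ gives
\[ 1-\Pav=\E P_{\vX}(B_{M,J})\le\E s(W)+e^\Lambda\,\E P_0^n(B_{M,J})=\E s(W)+e^\Lambda\Pfa/N. \]
Suppose that (S) holds and $N\ge e^\Lambda$, or that (A) holds and $N\ge\sqrt n\,e^\Lambda$. In either case $1-\er\le\E s(W)+n^{-1/2}$. Lemmas~\ref{lem:willie} and~\ref{lem:tangent} then give
\[ (1-\er)g(t)\le\ed+O(n^{-1/2}). \]
This is false for $t=\omega+Cn^{-1/2}$ if $C$ is a large constant. For that $t$ we have $\Lambda(t)=\Lambda(\omega)+O(1)$, which proves the upper bounds in Theorem~\ref{thm:avg}.

\subsubsection{Upper bound on the throughput, maximal error}
Put $z=\bP^{-1}(\er)$ and $L(t)=\ell D_b-\sigma z+\frac14\log n$. Suppose that (M) holds and $\log N\ge L(t)$. For a weight $v\le\ell$ let
\[ \gamma_v=\ell D_b-\sigma z+C-D_b(\ell-v)/2. \]
If the constant $C$ is large, then $\Pr(S_v>\gamma_v)\le1-\er-n^{-1/4}$. For $v\ge\ell/2$ this follows from the Berry--Esseen theorem, since $\gamma_v\ge vD_b-z\sqrt{vV}+C$. For $v<\ell/2$ it follows from Chebyshev's inequality, since $\gamma_v-vD_b\ge\ell D_b/5$.

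The decoding set $B$ of a codeword of weight $v$ satisfies $1-\er\le\Pr(S_v>\gamma_v)+e^{\gamma_v}P_0^n(B)$. Therefore
\[ P_0^n(B)\ge n^{-1/4}e^{-\gamma_v}\ge e^{-C+D_b(\ell-v)/2}/N. \]
For each key the decoding sets are disjoint. Summing over messages and averaging over keys gives
\[ \E\big[e^{D_b(\ell-W)/2};\,W\le\ell\big]\le e^C, \]
so $\E(\ell-W)^+=O(1)$. Lemma~\ref{lem:willie} and the Lipschitz bound now give $g(t)\le\ed+O(n^{-1/2})$. This is false for $t=t_0+C'n^{-1/2}$ with $C'$ large. Hence $\log N_M^*\le L(t_0)+O(1)$, the upper bound in Theorem~\ref{thm:max}.

\subsection{Achievability for Binary Inputs (Theorems~\ref{thm:avg} and~\ref{thm:max})}

Given a weight $v$ and a threshold $\gamma$, let $G(r)=\Pr(\gamma<S_v\le\gamma+r)$. Let $\tau$ be an independent exponential variable of mean one. Bob outputs the message whose codeword, under his key, maximizes $\imath$, provided that the maximizer is unique and the maximum exceeds $\gamma$. Otherwise he outputs $0$.

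\begin{lemma}\label{lem:code}
Let $v=\Theta(\sqrt n)$, $\log N=\Theta(\sqrt n)$ and $\log(NK)\ge vD_w+\Omega(\sqrt n)$. There is a deterministic code with all words of weight $v$ such that, for every $\gamma$,
\begin{align}
\TV(\hat Q,Q_0^n)&\le g\big(v\sqrt{\chi/n}\big)+O(n^{-1/2}),\label{eq:c1}\\
\Pfa&\le Ne^{-\gamma}\,\E G(\tau),\label{eq:c2}\\
\Pmx&\le\Pr(S_v\le\gamma)+O\big(Ne^{-\gamma}\,\E[G(\tau)^2]\big).\label{eq:c3}
\end{align}
\end{lemma}
\begin{proof}
Draw the $NK$ codewords independently and uniformly from the words of weight $v$.

\emph{Deniability.} Let $\bar Q=\E\hat Q$. Apply Claim~\ref{cl:cover} with a threshold midway between $vD_w$ and $\log(NK)$. Hoeffding's inequality gives $\E\,\TV(\hat Q,\bar Q)=e^{-\Omega(\sqrt n)}$. So $\TV(\hat Q,\bar Q)\le n^{-1/2}$ with probability $1-o(1)$.

Put $\rho=v/n$, $h=Q_1/Q_0-1$ and $R=(1+\rho h)Q_0$. For sets $A$ of coordinates, the functions $h_A=\prod_{i\in A}h(z_i)$ are orthogonal in $L^2(Q_0^n)$, with squared norms $\chi^{|A|}$. Writing $(v)_r$ for the falling factorial, we have
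\[ \frac{\bar Q}{Q_0^n}=\sum_A\frac{(v)_{|A|}}{(n)_{|A|}}h_A,\qquad\frac{R^n}{Q_0^n}=\sum_A\rho^{|A|}h_A,\qquad \rho^r\Big(1-\frac{r^2}v\Big)\le\frac{(v)_r}{(n)_r}\le\rho^r. \]
By the Cauchy--Schwarz inequality and $n\rho^2=O(1)$,
\[ 4\,\TV(\bar Q,R^n)^2\le\sum_{r\ge0}\frac{(n\rho^2\chi)^r}{r!}\,\frac{r^4}{v^2}=O(1/n). \]
Claim~\ref{cl:product} and the triangle inequality give \eqref{eq:c1}.

\emph{Overlaps.} Let $q=\min_yP_0(y)$, and let $I$ be the number of ones shared by two independent codewords. Since $\E\binom Ir\le(v^2/n)^r/r!$, we have
\[ \E q^{-I}\le\exp\big((q^{-1}-1)v^2/n\big)\le A_0,\qquad \Pr(q^{-I}>N^{1/4})=e^{-\Omega(\sqrt n\log n)}, \]
for a constant $A_0$. There are only $e^{O(\sqrt n)}$ pairs of codewords. So with probability $1-o(1)$, all pairs have $q^{-I}\le N^{1/4}$.

Fix one codeword, and sum $\min(q^{-I},N^{1/4})$ over the other codewords with the same key. The terms are conditionally independent. By Hoeffding's inequality, the sum exceeds $(A_0+1)N$ with probability at most $e^{-2\sqrt N}$. A union bound shows that, with probability $1-o(1)$, every codeword satisfies
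\begin{equation}\label{eq:overlap}
\sum q^{-I}\le(A_0+1)N,
\end{equation}
the sum being over the other codewords with the same key. Fix a code that satisfies \eqref{eq:c1} and \eqref{eq:overlap}.

\emph{Reliability.} Let $S'$ be an independent copy of $S_v$. A change of measure gives $P_0^n(\imath(\vx;\cdot)\ge y)=\E[e^{-S'};S'\ge y]$, and likewise with strict inequalities. Since $\E[e^{-S'};S'>\gamma]=e^{-\gamma}\E G(\tau)$, the union bound gives \eqref{eq:c2}.

Now let $\vx$ be sent, and let $\vx'$ be a competitor with overlap $I$. Condition on the outputs on the support of $\vx$, which determine $\imath(\vx;\vY)$. On the support of $\vx'$, exactly $I$ outputs are then fixed and the others are i.i.d.\ with law $P_0$. Their joint law is pointwise at most $q^{-I}P_0^v$. Thus $\Pr(\gamma<\imath(\vx;\vY)\le\imath(\vx';\vY))$ is at most $q^{-I}$ times
\begin{equation}\label{eq:pair}
\E\big[e^{-S'};\gamma<S_v\le S'\big]=e^{-\gamma}\Pr(\gamma<S_v\le S'\le\gamma+\tau)\le e^{-\gamma}\,\E[G(\tau)^2].
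\end{equation}
Summing over $\vx'$ and using \eqref{eq:overlap} proves \eqref{eq:c3}.
\end{proof}

In both applications below, $\log N=vD_b+o(\sqrt n)$. The hypothesis on $k$ in each theorem then gives $\log(NK)\ge vD_w+\Omega(\sqrt n)$.

\subsubsection{Average error}
Take $v=\lceil\ell_0\rceil$ and $\gamma=\Lambda$, so that $u=O(1/\sigma)$. By Claim~\ref{cl:tail} and $\varphi(\xi)/\sigma=O(n^{-1/2})$,
\[ \Pr(S_v\le\gamma+r)=\bP(\xi)+O\big((1+r)n^{-1/2}\big)\qquad(0\le r\le\log n). \]
Since $\Pr(\tau>\log n)=1/n$, we get $\E G(\tau)=O(n^{-1/2})$ and $\E[G(\tau)^2]=O(1/n)$.

Take $N=\lfloor e^\Lambda\rfloor$ for (S) and $N=\lfloor\sqrt n\,e^\Lambda\rfloor$ for (A). In both cases $\Pmx\le\bP(\xi)+O(n^{-1/2})$, and in the first case also $\Pfa=O(n^{-1/2})$. By \eqref{eq:c1}, \eqref{eq:l0} and Taylor's theorem, the code has variational distance at most
\[ g(t)\big(1-\bP(\xi)\big)+O(n^{-1/2}). \]
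Let an active Alice use this code with probability
\[ \theta=\frac{1-\er+C_1n^{-1/2}}{1-\bP(\xi)}<1, \]
and send $\vec0$ otherwise. For a suitable constant $C_1$, independent of $t$, the reliability criterion holds. The variational distance is multiplied by $\theta$, so it is at most $(1-\er)g(t)+O(n^{-1/2})$. This is at most $\ed$ for $t=\omega-Cn^{-1/2}$ with $C$ large. Theorem~\ref{thm:avg} follows.

\subsubsection{Maximal error}
Take $t=t_0-Cn^{-1/2}$ and $v=\lfloor\ell\rfloor$, with $C$ so large that \eqref{eq:c1} is at most $\ed$. Take $\gamma=vD_b-\sqrt{vV}\,\bP^{-1}(\er)-C'$ and $N=\lfloor n^{1/4}e^\gamma\rfloor$. By the Berry--Esseen theorem, $G(r)=O((1+r)n^{-1/4})$ uniformly in $\gamma$. So the last term of \eqref{eq:c3} is $O(n^{-1/4})$, with a constant independent of $C'$. For large $C'$, the same theorem gives $\Pr(S_v\le\gamma)\le\er-\Omega(C'n^{-1/4})$. Hence $\Pmx\le\er$ for a large constant $C'$, and Theorem~\ref{thm:max} follows.

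\subsection{Binary Symmetric Channels (Theorem~\ref{thm:bsc})}

Part 1 is a case of Theorem~\ref{thm:avg}, because $p_b<p_w$ implies $D_b>D_w$. In Part 2, Willie can add noise to simulate Bob's output and then test whether $\hat M\ne0$. His advantage is at least $1-\Pav-\Pfa\ge1-\er>\ed$.

For Part 3, let $S=\log(2^nP_{\vx}(\vY))$ when $\vx$ is sent. Whatever $\vx$ is, this is a sum of $n$ i.i.d.\ terms with mean $C_b$ and variance $V/4$. Put $\theta=(1-\er)/\ed$ and $\gamma_0=nC_b-\frac12\sqrt{nV}\,\Phi^{-1}(\theta)$.

\emph{Converse.} By counting ones, Willie detects words of weight at least $n/4$ with exponentially small errors. These words therefore have probability at most $\ed+e^{-\Omega(n)}$. For them we use $P_{\vx}(B)\le\Pr(S>\gamma)+e^\gamma2^{-n}|B|$, with $\gamma=\gamma_0+C$.

Let $R$ be the i.i.d.\ law of Bob's output under Bernoulli$(1/4)$ inputs. For a word of weight less than $n/4$, the mean of $\log(P_{\vx}/R)$ under $P_{\vx}$ is at most $nC_b-\Omega(n)$. Hence $P_{\vx}(B)\le e^{-\Omega(n)}+e^\gamma R(B)$ by Hoeffding's inequality. Averaging over the code gives
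\[ 1-\er\le\ed\Pr(S>\gamma)+e^{-\Omega(n)}+2e^\gamma/N. \]
For large $C$, the Berry--Esseen theorem now forces $2e^\gamma/N\ge n^{-1/2}$.

\emph{Achievability.} Put $\gamma=\gamma_0-C$, and draw $N=\lfloor\sqrt n\,e^\gamma\rfloor$ independent uniform codewords. Bob outputs $0$ if $\vY$ has weight below $n(p_b+\frac12)/2$, and otherwise decodes by maximum likelihood. Then $\Pfa=e^{-\Omega(n)}$. Averaged over codebooks, $\vY$ is uniform, so a codeword fails the weight test with probability $e^{-\Omega(n)}$.

The bound \eqref{eq:pair}, with $S$ in place of $S_v$, applies to each competitor. Here $G(r)=O((1+r)n^{-1/2})$. So some codebook is decoded correctly with probability at least $\Pr(S>\gamma)-O(n^{-1/2})$, which exceeds $\theta+n^{-1/2}$ for large $C$. Alice uses it with probability $\ed$ and sends $\vec0$ otherwise. This code is deniable and satisfies (S).

\subsection{Converse for General Channels (Theorem~\ref{thm:gen})}

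Since (S) implies (A), it suffices to treat (A). Separating $Q_0$ from the convex hull of the other $Q_x$ gives a function $h^\circ$ with $\E_{Q_0}h^\circ=0$ and $\E_{Q_x}h^\circ\ge1$ for $x\ne0$. Every family feasible in \eqref{eq:c} therefore has
\begin{equation}\label{eq:mass}
\sum_\nu\pi_\nu|\lambda_\nu|\le\omega\|h^\circ\|.
\end{equation}
Also $d_b(\lambda),d_w(\lambda)=O(|\lambda|^2)$, so $c(\omega,k)$ is finite. Until the last paragraph of this subsection, we assume the first hypothesis of the theorem. It ensures that some family satisfies both constraints in \eqref{eq:c} strictly.

\subsubsection{Duality}
Regard the value of \eqref{eq:c} as a function of $k$ and of the centre of the ball in the first constraint. The centre ranges over functions of $Q_0$-mean zero. This value is concave, and it is finite near the given point. Let $(h_0,\mu)$ be a supergradient there, with $\E_{Q_0}h_0=0$ and $\mu\ge0$.

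Given any family, place the centre at $\sum_\nu\pi_\nu h_{\lambda_\nu}-\omega h_0/\|h_0\|$, omitting the last term if $h_0=0$. Choose the key rate that makes the second constraint an equality. The supergradient inequality becomes
\[ \sum_\nu\pi_\nu\big[(1+\mu)d_b(\lambda_\nu)-\mu d_w(\lambda_\nu)-\E_{Q_{\lambda_\nu}}h_0\big]+\omega\|h_0\|+\mu k\le c(\omega,k). \]
The weights are arbitrary, so $\omega\|h_0\|+\mu k\le c(\omega,k)$, and the bracket is nonpositive for every $\lambda$. Taking $\lambda$ supported on $\{0,x\}$ and letting $|\lambda|\to0$ shows that $\E_{Q_x}h_0\ge0$.

Fix $R>c(\omega,k)$. Choose $\eta>0$ and $t>\omega$ so that $h=h_0+\eta h^\circ$ satisfies
\begin{equation}\label{eq:gap}
t\|h\|+\mu k<R.
\end{equation}
Put $\psi(x)=\E_{Q_x}h$ and $\psi(\vx)=\sum_i\psi(x_i)$. Then $\psi(0)=0$, $\psi(x)\ge\eta$ for $x\ne0$, and
\begin{equation}\label{eq:dual}
(1+\mu)d_b(\lambda)-\mu d_w(\lambda)\le\E_\lambda\psi-\eta|\lambda|\qquad\text{for all }\lambda.
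\end{equation}

\subsubsection{An inequality for perturbed channels}
We write $D(A\|P)$ for the divergence of the law of $A$ from $P$. We write $D(A|B\|P)$ for the divergence of the conditional law given $B$, averaged over $B$.

\begin{lemma}\label{lem:tensor}
There is a constant $\alpha$, independent of $n$, such that every Markov chain $\vY-\vX-\vZ$, whether or not it is generated by the channels, satisfies
\[ (1+\mu)D(\vY\|P_0^n)-\mu D(\vZ\|Q_0^n)\le\E\psi(\vX)+\alpha\big[D(\vY|\vX\|P_{\vX})+D(\vZ|\vX\|Q_{\vX})\big]. \]
\end{lemma}
\begin{proof}
First let $n=1$, where we will not use the Markov property. Let $\lambda$ be the law of $X$ and $\Delta$ the value of the bracket. By convexity and Pinsker's inequality, the laws of $Y$ and $Z$ are within $\sqrt{2\Delta}$ of $P_\lambda$ and $Q_\lambda$ in $\ell^1$. Since divergence is at most $\chi^2$-divergence, the left side is at most $C(|\lambda|^2+\Delta)$ for a constant $C$.

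If $|\lambda|\le\eta/C$, this is at most $\E_\lambda\psi+C\Delta$. Suppose that $|\lambda|>\eta/C$. Then \eqref{eq:dual} has slack at least $\eta^2/C$. The functions $D(\cdot\|P_0)$ and $D(\cdot\|Q_0)$ are uniformly continuous, so there is $\Delta_0>0$ such that the left side is at most $\E_\lambda\psi$ whenever $\Delta\le\Delta_0$. For $\Delta>\Delta_0$, the left side is bounded, and a large $\alpha$ suffices.

For general $n$, put $H_i=(Y_1,\dots,Y_{i-1},Z_{i+1},\dots,Z_n)$. Telescope the divergences of $(Y_1,\dots,Y_i,Z_{i+1},\dots,Z_n)$ from $P_0^i\times Q_0^{n-i}$, as in \cite{CK}. This gives
\[ D(\vY\|P_0^n)-D(\vZ\|Q_0^n)=\sum_i\big[D(Y_i|H_i\|P_0)-D(Z_i|H_i\|Q_0)\big]. \]
The chain rule and convexity give $D(\vY\|P_0^n)\le\sum_iD(Y_i|H_i\|P_0)$. Now apply the case $n=1$ to $(X_i,Y_i,Z_i)$, conditionally on $H_i$. By convexity and the Markov property, the resulting penalties satisfy
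\[ D(Y_i|X_i,H_i\|P_{X_i})\le D(Y_i|\vX,H_i\|P_{X_i})=D(Y_i|\vX,Y_1,\dots,Y_{i-1}\|P_{X_i}). \]
The right sides sum to $D(\vY|\vX\|P_{\vX})$. The penalties for $\vZ$ are treated in the same way, with the coordinates in reverse order.
\end{proof}

\subsubsection{Upper bound on the throughput}
Suppose that, for infinitely many $n$, there are deniable codes satisfying (A) with $\log N\ge R\sqrt n$. Let
\[ \mathcal Z_0=\{\vec z:\hat Q(\vec z)\le nQ_0^n(\vec z)\}, \]
so that $Q_0^n(\mathcal Z_0)\ge1-1/n$. Call $\vx$ \emph{light} if $\psi(\vx)\le t\|h\|\sqrt n$.

\begin{claim}\label{cl:rare}
The event $\{\hat M=M,\ \vX\text{ is light},\ \vZ\in\mathcal Z_0\}$ has probability $p=e^{-\Omega(\sqrt n)}$.
\end{claim}
\begin{proof}
Assume $p>0$, and compute all information quantities under the law conditioned on this event. That law has divergence $\log(1/p)$ from the original one. Given $(M,J,\vX)$, the event is a product set in $(\vY,\vZ)$, so the two outputs remain conditionally independent.

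Apply Lemma~\ref{lem:tensor} for each value of $(M,J)$ and average. By the chain rule, the average bracket is at most $\log(1/p)$. Hence
\[ (1+\mu)D(\vY|M,J\|P_0^n)-\mu D(\vZ|M,J\|Q_0^n)\le t\|h\|\sqrt n+\alpha\log(1/p). \]
Now $\vY\in B_{M,J}$, and the sets $B_{m,j}$ are disjoint for each $j$. So
\[ D(\vY|M,J\|P_0^n)\ge\E\log\frac1{P_0^n(B_{M,J})}\ge H(M|J)\ge\log N-\log(1/p). \]
The conditioned law of $\vZ$ is pointwise at most $(n/p)Q_0^n$. So
\[ D(\vZ|M,J\|Q_0^n)=I(M,J;\vZ)+D(\vZ\|Q_0^n)\le\log(NK)+\log(n/p). \]
Together these give
\[ (1+2\mu+\alpha)\log(1/p)\ge\log N-\mu\log(Kn)-t\|h\|\sqrt n, \]
and the right side is $\Omega(\sqrt n)$ by \eqref{eq:gap}.
\end{proof}

Let $T=\sum_ih(Z_i)/(\|h\|\sqrt n)$. Willie raises an alarm if $T>t/2$ or $\vZ\notin\mathcal Z_0$. His false alarm probability is $\beta+o(1)$, where $\beta=\bP(t/2)$. Uniformly in $\vx$,
\[ \Pr(T>t/2\mid\vx)\ge\Phi\Big(\frac{\psi(\vx)}{\|h\|\sqrt n}-\frac t2\Big)-o(1). \]
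Indeed, if $\vx$ has at most $n^{3/4}$ nonzero symbols, then $T$ has variance $1+o(1)$ and the Berry--Esseen theorem applies. Otherwise its mean is $\Omega(n^{1/4})$ and its variance is bounded, so Chebyshev's inequality applies.

Given $(M,J,\vX)$, let $r$ be the probability of correct decoding and $\zeta$ the probability that $\vZ\in\mathcal Z_0$. Note that $g(t)=1-2\beta$. If $\vX$ is not light, the alarm probability is, up to $o(1)$, at least $1-\beta\ge\beta+rg(t)$. If $\vX$ is light, it is, up to $o(1)$, at least
\[ \max(1-\zeta,\beta)\ge r(1-\zeta)+(1-r)\beta\ge\beta+rg(t)-r\zeta. \]
We have $\E r\ge1-\er$ and $\E[r\zeta;\vX\text{ light}]=p$. By Claim~\ref{cl:rare},
\[ \ed\ge(1-\er)g(t)-o(1), \]
which contradicts $t>\omega$. Thus $\limsup n^{-1/2}\log N_A^*\le c(\omega,k)$.

Finally, suppose that $k=0$ and $d_b(\lambda)<d_w(\lambda)$ whenever $|\lambda|>0$. A key can be ignored, so the upper bound $c(\omega,k')$ holds for every $k'>0$. Fix $\delta>0$. By \eqref{eq:mass}, the terms of \eqref{eq:c} with $|\lambda_\nu|<\delta$ contribute $O(\delta)$. On the compact set $\{|\lambda|\ge\delta\}$, the difference $d_w-d_b$ has a positive minimum, so the remaining terms contribute $O_\delta(k')$. Hence $c(\omega,k')\to0$ as $k'\to0$.

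\subsection{Achievability for General Channels (Theorem~\ref{thm:gen})}

We apply the resolvability scheme of \cite{Bloch} to a prefixed channel, and then add silence. We may assume that $c(\omega,k)>0$. By mixing with a strictly feasible family, choose a family that satisfies both constraints strictly and whose value $R_b=\sum_\nu\pi_\nu d_b(\lambda_\nu)>0$ is arbitrarily close to $c(\omega,k)$. Put
\[ R_w=\sum_\nu\pi_\nu d_w(\lambda_\nu),\qquad f=\sum_\nu\pi_\nu h_{\lambda_\nu}. \]
Then $0<\|f\|<\omega$, where positivity follows by pairing $f$ with $h^\circ$. Take any $R$ with $\max(0,R_w-k)<R<R_b$, and let $N=\lceil e^{R\sqrt n}\rceil$.

Draw $NK$ auxiliary words with i.i.d.\ symbols. A symbol equals $\nu$ with probability $\pi_\nu/\sqrt n$, and otherwise equals $0$, with $\lambda_0$ the point mass at $0$. To send a word $\vec u$, Alice draws the inputs $X_i$ independently from $\lambda_{u_i}$. The log-likelihood ratios of the resulting outputs against $P_0^n$ and $Q_0^n$ have means $R_b\sqrt n$ and $R_w\sqrt n$, and variances $O(\sqrt n)$.

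\emph{Deniability.} Since $R+k>R_w$, Claim~\ref{cl:cover} and Chebyshev's inequality show that the expected distance from $\hat Q$ to $((1+f/\sqrt n)Q_0)^n$ tends to zero. By Claim~\ref{cl:product}, the latter law is at distance $g(\|f\|)+o(1)$ from $Q_0^n$.

\emph{Reliability.} Bob outputs the unique message whose log-likelihood ratio exceeds $\gamma=\frac12(R+R_b)\sqrt n$, or $0$ if there is no unique such message. Then $\Pfa\le Ne^{-\gamma}\to0$. The correct word passes the threshold with probability $1-o(1)$. Let $\bar P=P_0+O(n^{-1/2})$ be Bob's average single-letter output law. By Markov's inequality, an independent word passes with probability at most
\[ e^{-\gamma}\,\E\frac{\bar P^n(\vY)}{P_0^n(\vY)}=e^{-\gamma}\big(1+\chi^2(\bar P\|P_0)\big)^n=O(e^{-\gamma}). \]

Some codebook therefore has $\Pfa+\Pav=o(1)$ and $\TV(\hat Q,Q_0^n)\le g(\|f\|)+o(1)$. Fix $\theta\in(1-\er,1)$ with $\theta g(\|f\|)<\ed$, which is possible by \eqref{eq:omega}. Alice uses the codebook with probability $\theta$ and sends $\vec0$ otherwise. This code is deniable and satisfies (S), which completes the proof of Theorem~\ref{thm:gen}.

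\appendix[Useful Tools]

\begin{claim}[Cram\'er]\label{cl:cramer}
Uniformly for $1\le y\le v^{1/8}$, as $v\to\infty$,
\[ \Pr\big(S_v\le vD_b-y\sqrt{vV}\big)=\bP\Big(y+\frac{\kappa y^2}{6V\sqrt{vV}}+O(v^{-1/2})\Big). \]
\end{claim}
\begin{proof}
Cram\'er's theorem \cite[Ch.~VIII]{Petrov} applies to bounded i.i.d.\ summands, lattice or not. For $1\le y=o(\sqrt v)$ it says that the left side equals
\[ \bP(y)\exp\Big(-\frac{\kappa y^3}{6V^{3/2}\sqrt v}+O(y^4/v)\Big)\big(1+O(y/\sqrt v)\big). \]
In our range $y^4/v=O(y/\sqrt v)$. The claim follows because $-(\log\bP)'(y)$ is positive and equals $y+O(1/y)$.
\end{proof}

The next claim is the usual soft covering bound \cite{HV,Hayashi}, with $Q_0^n$ as the reference law.

\begin{claim}\label{cl:cover}
Let $U,U_1,\dots,U_L$ be i.i.d.\ inputs to a channel with output laws $Q_U$, and let $\vZ$ be the output for $U$. For every $\gamma$,
\[ \E\,\TV\Big(\frac1L\sum_iQ_{U_i},\,\E Q_U\Big)\le\Pr\Big(\log\frac{Q_U(\vZ)}{Q_0^n(\vZ)}>\gamma\Big)+\frac12\sqrt{e^\gamma/L}. \]
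\end{claim}
\begin{proof}
Split each density $Q_{U_i}/Q_0^n$ according to whether it exceeds $e^\gamma$. The large parts contribute at most the first term. Each small part has squared $L^2(Q_0^n)$ norm at most $e^\gamma$. So the expected squared distance from their average to its mean is at most $e^\gamma/L$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{claim}\label{cl:product}
Let $\E_{Q_0}f=0$, with $\|f\|$ in a compact subset of $(0,\infty)$, and let $R=(1+f/\sqrt n)Q_0$. Then $\TV(R^n,Q_0^n)=g(\|f\|)+O(n^{-1/2})$.
\end{claim}
\begin{proof}
The log-likelihood ratio $\sum_i\log(1+f(Z_i)/\sqrt n)$ has summands of size $O(n^{-1/2})$. Up to $O(n^{-1/2})$, its mean is $\|f\|^2/2$ under $R^n$ and $-\|f\|^2/2$ under $Q_0^n$, and its variance is $\|f\|^2$ under both. Apply the Berry--Esseen theorem, under each law, to the event that it is positive.
\end{proof}

\end{document}
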